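\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\title[Ill-posedness of the Cahn--Hilliard--Biot model]{On the ill-posedness of the Cahn--Hilliard--Biot model in three dimensions: blow-up and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

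\begin{document}

\begin{abstract}
The Cahn--Hilliard--Biot system couples phase separation in a porous solid to deformation and Darcy flow. Its weak solutions are known to be unique when the material parameters do not depend on the phase. We show that in three dimensions a phase-dependent Biot modulus $M$ destroys well-posedness, with or without Kelvin--Voigt viscosity, even if all other parameters are constant. For every smooth S-shaped interpolation between two different values of $M$, there is a datum of finite energy with two weak solutions that satisfy the energy equality. If the storage coefficients of the two phases differ by a factor larger than $K_*\approx4.51$, there are smooth solutions whose pore pressure blows up in finite time. For a suitable non-monotone $M$, such a solution can be continued in two ways, so that uniqueness fails for smooth data. Conversely, if the contrast in $M$ is small, the viscoelastic system has at most one weak solution whenever the initial strain and fluid content lie in $L^\ell$ with $\ell>3$. This holds for general phase-dependent elasticity tensors, and the exponent $3$ cannot be lowered.
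\end{abstract}

\maketitle

\section{Introduction}

We ask whether the Cahn--Hilliard--Biot model of Storvik, Both, Nordbotten and Radu \cite{SBNR} is globally well-posed in three space dimensions. The model describes a fluid-saturated solid with two phases, such as healthy and tumorous tissue. Its purpose is to let the poroelastic properties change with the phase.

Global weak solutions of viscoelastic versions of the system were constructed by Fritz \cite{F}, by Riethm\"uller et al.\ \cite{RSBR} and by Abels, Garcke and Haselb\"ock \cite{AGH}. Short-time well-posedness for regular data is due to Abels and Haselb\"ock \cite{AH}. The uniqueness theorems in \cite{F,RSBR} require the mobility, permeability, elasticity tensor, Biot--Willis coefficient and Biot modulus to be constant. Similar restrictions appear for the Cahn--Larch\'e system \cite{G,GLS}. In \cite{AGH}, uniqueness beyond this setting is left open, and the unresolved case of a variable mobility is named as an obstacle.

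We show that there is an obstruction at constant mobility, which lies in the coupling with the fluid. It suffices to let the Biot modulus $M$ depend on the phase field.
\begin{itemize}
\item Weak solutions are not unique, however small the variation of $M$ (Theorem \ref{thm:nonuniq}(a)). So the assumption in \cite[Theorem 4.3]{F} that $M$ be constant cannot be dropped.
\item Above an explicit, moderate contrast, smooth solutions blow up in finite time (Theorem \ref{thm:blowup}).
\item For some $M$, weak solutions are not unique even for smooth data (Theorem \ref{thm:nonuniq}(b)).
\end{itemize}
No forcing is needed, and the potential is arbitrary. In the first two results $M$ is any prescribed smooth S-shaped function. The results hold for the viscoelastic system of \cite{F} in every smooth domain, and for the original system of \cite{SBNR} in a ball. Theorem \ref{thm:uniq} shows that at small contrast the singularity of our non-uniqueness datum is critical and that blow-up of this kind is impossible.

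The solutions are built around self-similar droplets, and several ingredients have a history elsewhere. Pierre and Schmitt \cite{PS} observed that linear parabolic equations with a bounded, positive but discontinuous diffusivity can produce self-similar singularities. Here the diffusivity has to be generated by the phase field. Non-uniqueness through expanding self-similar solutions goes back to Haraux and Weissler \cite{HW}. The localization of self-similar solutions is used, for example, in \cite{JS,LZ}. Our splitting into a core and an outer problem is a form of inner--outer gluing \cite{DPW}. The thin layers in our profiles are of the type studied in \cite{BCN}, and an operator-valued Wiener lemma is used for Schr\"odinger propagators in \cite{BG}. What is specific to the present system is the droplet mechanism, and the fact that the system has no scaling symmetry: the droplet lives on the diffusive scale of the fluid, on which the Cahn--Hilliard equation is a singular perturbation of an elliptic equation.

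Section \ref{sec:pre} collects linear estimates. Section \ref{sec:model} presents the model, explains the mechanism and reduces the equations. The ill-posedness theorems are stated and proved in Section \ref{sec:ill}, and the uniqueness theorem in Section \ref{sec:well}.

\section{Notation and preliminaries}\label{sec:pre}

Throughout, $\Omega\subset\R^3$ is a bounded smooth domain containing the origin. We write $\|\cdot\|_r$ for the $L^r$ norm, $\langle f\rangle$ for the mean over $\Omega$, $\Pi f=f-\langle f\rangle$ and $C^{3/2}=C^{1,1/2}$. The operator $A$ is $-\Delta$ with Neumann conditions, and $A^{-1}$ is its inverse on functions of mean zero. The notation $x\lesssim y$ means $x\le Cy$. In Section \ref{sec:ill}, $C$ never depends on $t$ or $T$. We use the following standard facts.

\begin{enumerate}[label=(P\arabic*),leftmargin=1.1cm]
\item Let $v$ be a weak solution of $\pt v-\mathcal Pv=\div h$ in a space-time cylinder, where $\mathcal P$ is a scalar, second-order, uniformly elliptic operator with smooth coefficients. On smaller cylinders, $\|v\|_\infty\lesssim\|v\|_2+\|h\|_{L^\infty_tL^6_x}$ \cite[Chapter III]{LSU}. The norms of $v$ in $L^\infty_tC^{3/2}_x$ and $C^{1/2}_tL^\infty_x$ are bounded there by $C(\|v\|_2+\|h\|_{L^\infty_tC^{1/2}_x})$ \cite{DZ}.

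\item For $0<h\le2$, $\nu\in\{0,\frac32\}$ and $i\in\{0,1,3\}$, analyticity and the Gagliardo--Nirenberg inequality give
\[
\|e^{-hA}\|_{L^{12}\to C^\nu}\lesssim h^{-\frac\nu2-\frac18},\qquad
\|A^ie^{-hA^2}\|_{L^{12}\to C^\nu}\lesssim h^{-\frac i2-\frac\nu4-\frac1{16}}.
\]

\item (Wiener's lemma \cite{BP}, \cite[Section 0]{P}.) Let $Y$ be a Banach space and $k\in L^1(\R;\cL(Y))$. If $1-\hat k(\omega)$ is invertible for all $\omega\in\R$, there is $k_1\in L^1(\R;\cL(Y))$ with $k_1=k+k*k_1$.

\item If $\mathcal A$ generates an analytic semigroup and has no spectrum on $i\R$, then for bounded $h$ the equation $v'=\mathcal Av+h$ has a unique bounded solution on $\R$. It is the convolution of $h$ with an exponentially decaying Green function, which has the smoothing properties of the semigroup \cite[Section 4.4]{L}.

\item For a constant positive definite elasticity tensor $\C_v$, the operator $\div(\C_v\eps(\cdot))$ is an isomorphism from $W_0^{1,r}\cap W^{i+1,r}$ onto $W^{i-1,r}$ for $i\ge0$ and $1<r<\infty$.
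\end{enumerate}
Finally, for $a,b\in[0,1)$ and $0<|t|<T\le1$,
\begin{equation}\label{conv}
\int_{-T}^t(t-t')^{-a}|t'|^{-b}\,dt'\lesssim
\begin{cases}T^{1-a-b},&a+b<1,\\ 1+\log(T/|t|),&a+b=1,\\ |t|^{1-a-b},&a+b>1.\end{cases}
\end{equation}

\section{Mathematical modeling}\label{sec:model}

\subsection{Cahn--Hilliard--Biot system}
The unknowns are the phase field $\phi$, the chemical potential $\mu$, the displacement $u$ with strain $\eps(u)$, the fluid content $\theta$ and the pore pressure $p$. With $W(\phi,\eps)=\frac12(\eps-\T(\phi)):\C(\phi)(\eps-\T(\phi))$, the free energy is
\[
\mathcal E=\int_\Omega\frac\gamma2|\nabla\phi|^2+\Psi(\phi)+W(\phi,\eps(u))+\frac{M(\phi)}2(\theta-\alpha\div u)^2\,dx.
\]
For constant $m$, $\kappa$ and $\alpha$, the system reads
\begin{equation}\label{CHB}
\begin{aligned}
\pt\phi&=m\Delta\mu+S_\phi(\phi),\\
\mu&=-\gamma\Delta\phi+\Psi'(\phi)+\partial_\phi W(\phi,\eps(u))+\tfrac12M'(\phi)(\theta-\alpha\div u)^2,\\
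0&=\div(\C_v\eps(\pt u))+\div\big(\C(\phi)(\eps(u)-\T(\phi))-\alpha pI\big),\\
\pt\theta&=\kappa\Delta p+S_\theta(\phi),\\
p&=M(\phi)(\theta-\alpha\div u),
\end{aligned}
\end{equation}
with $\partial_n\phi=\partial_n\mu=\partial_np=0$ and $u=0$ on $\partial\Omega$. Initial values are prescribed for $\phi$ and $\theta$, and for $u$ if $\C_v\neq0$.

As in \cite{F}, a \emph{weak solution} has the regularity
\[
\phi\in L^\infty H^1\cap H^1(H^1)',\quad \theta\in L^\infty L^2\cap H^1(H^1)',\quad \mu,p\in L^2H^1,\quad u\in L^\infty H^1_0,
\]
with $u\in H^1H_0^1$ if $\C_v\ne0$, and satisfies \eqref{CHB} in variational form. The \emph{energy equality} states that for all $t_1<t_2$
\[
\mathcal E(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega m|\nabla\mu|^2+\kappa|\nabla p|^2+\eps(\pt u):\C_v\eps(\pt u)
=\mathcal E(t_1)+\int_{t_1}^{t_2}\!\!\int_\Omega S_\phi\mu+S_\theta p .
\]

We treat two cases.
\begin{itemize}
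\item \emph{Viscoelastic case.} The tensor $\C_v$ is constant and positive definite. The positive definite elasticity tensor $\C(\phi)$ and the eigenstrain $\T(\phi)$ are arbitrary smooth functions. We set $s=1/M$.
\item \emph{Elastic case.} Here $\C_v=0$, $\Omega$ is a ball centered at $0$, $\C$ is constant, isotropic and positive definite, and $\T(\phi)=\xi\phi I$. Let $\beta>0$ be the longitudinal modulus, so that $\div\C\eps(u)=\beta\nabla\div u$ for radial fields $u$. We set $s=1/M+\alpha^2/\beta$. In this case all functions below are radial.
\end{itemize}
We call $s$ the \emph{storage coefficient} and put $N=1/s$ and $q=s(\phi)p$. The last term in the equation for $\mu$ equals $-\frac12s'(\phi)p^2=\frac12N'(\phi)q^2$. By choosing the units of length, time, energy and fluid content, we can arrange that
\begin{equation}\label{units}
m=\kappa=\gamma=1,\qquad \min s=1.
\end{equation}

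\subsection{Discussion}
Consider a droplet of the phase with large storage coefficient. When it shrinks, the pressure inside rises. Its equilibrium radius, in turn, is inversely proportional to the pressure. If the storage contrast is large enough, this feedback keeps pace with drainage and the droplet collapses.

To make this precise, let $\tau=|t|$ and $y=x/\sqrt\tau$, and try $\phi=\Phi(y)$, $q=\tau^{-1/2}Q(y)$ for $\pm t>0$. Then $\pt\phi$ has size $\tau^{-1}$, whereas $\Delta^2\phi$ has size $\tau^{-2}$. To leading order we obtain
\begin{equation}\label{profile}
\Delta\Phi=\tfrac12N'(\Phi)Q^2,\qquad \Delta(N(\Phi)Q)\pm\tfrac12(Q+y\cdot\nabla Q)=0\qquad\text{in }\R^3.
\end{equation}
A smooth radial solution is called an \emph{expanding} ($+$) or \emph{shrinking} ($-$) \emph{profile with far field} $(\bar\phi,\bar q)$ if $\Phi\to\bar\phi$ and $|y|Q\to\bar q$ at infinity, and $N=1$ near $\bar\phi$. For large $r=|y|$ we then have $\Phi=\bar\phi-C/r$ and $(rQ)'=C'e^{\mp r^2/4}$, with $C'=0$ in the shrinking case. The functions
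\[
a=N(\Phi)-1,\qquad b=N'(\Phi)Q,\qquad V=\tfrac12N''(\Phi)Q^2
\]
have compact support. The profile is \emph{nondegenerate} if $L=-\Delta+V$ annihilates no nonzero function that tends to zero at infinity. By the Fredholm alternative, $Lv=f$ then has a unique decaying solution $L^{-1}f$ for each compactly supported $f\in L^2$.

Every far field is attained by the \emph{trivial} expanding profile $\Phi=\bar\phi$, $Q=\bar q\operatorname{erf}(r/2)/r$. It is nondegenerate because $V=0$.

\subsection{Reduced Cahn--Hilliard--Biot system}
We move the dependence on $N$ into two sources,
\begin{equation}\label{closing}
F=\tfrac12N'(\phi)q^2,\qquad G=(N(\phi)-1)q,
\end{equation}
so that $p=q+G$ and $\mu=A\phi+F+n_1$, where $n_1=\Psi'(\phi)+\partial_\phi W$. The two diffusion equations become
\begin{equation}\label{reduced}
\pt\phi+A^2\phi=-A(F+n_1)+S_\phi,\qquad \pt z+Az=-AG+n_2,
\end{equation}
with $z$ and $n_2$ as follows.

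In the viscoelastic case, $u$ is determined by the momentum equation, which is a linear ordinary differential equation by (P5), and
\begin{equation}\label{visc}
q=z,\qquad\theta=q+\alpha\div u,\qquad n_2=S_\theta-\alpha\div\pt u.
\end{equation}

In the elastic case, write $\C(\xi I)=\beta_1I$, $c_1=\alpha^2/\beta<1$ and $c_2=\alpha\beta_1/\beta$. A radial field that vanishes on $\partial\Omega$ is determined by its divergence $d$, which can be any radial function of mean zero. The momentum equation says that $\beta d=\Pi(\beta_1\phi+\alpha p)$. Moreover, $\partial_\phi W=\beta_1(3\xi\phi-d)$ and $\theta=q-c_1\langle p\rangle+c_2\Pi\phi$. We set $z=\theta+c_2A^{-1}\Pi\phi$. Since $A^{-1}\Pi\pt\phi=-\Pi\mu+A^{-1}\Pi S_\phi$, the terms $A\phi$ cancel in $\pt z+Az$. This gives \eqref{reduced} with
\begin{equation}\label{elast}
\begin{aligned}
q&=z-c_2(1+A^{-1})\Pi\phi+\tfrac{c_1}{1-c_1}\langle z+G\rangle,\\
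n_2&=S_\theta+c_2\Pi(\phi-F-n_1)+c_2A^{-1}\Pi S_\phi .
\end{aligned}
\end{equation}
In both cases the computation can be reversed, so a solution of \eqref{closing} and \eqref{reduced} yields a solution of \eqref{CHB}.

\section{Ill-posedness of the Cahn--Hilliard--Biot model}\label{sec:ill}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label=(A\arabic*),leftmargin=1.1cm]
\item $m,\kappa,\gamma>0$ and $\alpha\in\R$ are constant, $\Psi,S_\phi,S_\theta,M\in C^\infty(\R)$, and $M>0$.
\item We are in the viscoelastic case or in the elastic case.
\item $M$ is S-shaped: $M'\neq0$ in a bounded open interval, $M'=0$ outside it, and $N$ is convex near the endpoint at which $M$ is minimal.
\end{enumerate}
\end{assumption}

For example, (A3) holds for $M=M_0+(M_1-M_0)\pi$ with $M_0\ne M_1$, where $\pi$ is the smooth step with $\pi'(x)=Ce^{-1/(x(1-x))}$ on $(0,1)$. The sources may vanish.

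The \emph{storage contrast} is $K=\max s/\min s$. In the viscoelastic case it equals $\max M/\min M$. Let $D(x)=e^{-x^2}\int_0^xe^{r^2}dr$ be Dawson's integral, and define $K_*$ by
\begin{equation}\label{Kstar}
\Big(1-\frac1{K_*}\Big)\max_{x>0}2xD(x)=1.
\end{equation}
The maximum exceeds $1$, because $2xD(x)=1+\frac1{2x^2}+O(x^{-4})$ at infinity. Numerically it is $1.2847\ldots$, so $K_*=4.51\ldots$

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Let Assumption \ref{ass} hold with $K>K_*$. Then there are $T_*>0$ and a solution of \eqref{CHB} of class $C^\infty(\overline\Omega\times[0,T_*))$ such that $\phi$ is bounded and, for $t$ close to $T_*$,
\[
\frac{C^{-1}}{\sqrt{T_*-t}}\le\|p(t)\|_\infty\le\frac C{\sqrt{T_*-t}},\qquad
\frac{C^{-1}}{\sqrt{T_*-t}}\le\|\nabla\phi(t)\|_\infty\le\frac C{\sqrt{T_*-t}}.
\]
It extends beyond $T_*$ as a weak solution that satisfies the energy equality.
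\end{theorem}

\begin{theorem}[Non-uniqueness]\label{thm:nonuniq}
Let Assumption \ref{ass} hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=.9cm]
\item There are constants $\bar\phi$ and $\bar q>0$ with the following property. For every $\chi\in C_c^\infty(\Omega)$ that equals $1$ near the origin, the datum
\begin{equation}\label{datum}
\phi_0=\bar\phi,\qquad\theta_0=\bar q\,\chi(x)/|x|,\qquad u_0=0\ \text{ (if $\C_v\neq0$)}
\end{equation}
has two different weak solutions on some interval $(0,T)$.
\item If $K>K_*$, then $M$ can be changed smoothly on a half-line where it is constant, without changing its range, so that a $C^\infty$ datum has two different weak solutions. They are smooth and coincide up to a time $T_*>0$, at which they blow up.
\end{enumerate}
All these solutions have a bounded phase field and satisfy the energy equality.
\end{theorem}

\begin{remark}[Range of the phase field]
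The value $\bar\phi$ that we find lies outside the transition interval of $M$, at a distance that is a large multiple of its length. Under an affine change of the argument of $M$, the range of the profiles changes by the same affine map. So if the transition of $M$ is compressed into a sufficiently short interval around $\frac12$, all our solutions take values in a compact subset of $(0,1)$, by \eqref{global} below. The theorems then also apply to the logarithmic potential. We make no claim about the stability of the blow-up, and the piecewise cubic interpolation in the simulations of \cite{F} is not smooth enough for (A1).
\end{remark}

Both theorems follow from two propositions, in which we use the units \eqref{units}.

\begin{proposition}[Profiles]\label{prop:profile}
Under \textup{(A3)} there is a nondegenerate expanding profile. If $K>K_*$, there is also a nondegenerate shrinking profile. For both, $\Phi$ is strictly monotone in $r$, $Q(0)\ne0$ and $\bar q>0$.
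\end{proposition}

\begin{proposition}[Gluing]\label{prop:glue}
Let \textup{(A1)} and \textup{(A2)} hold, and let $\chi$ be as above. Suppose that we are given either
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=.9cm]
\item a nondegenerate expanding profile, or
\item a nondegenerate shrinking and a nondegenerate expanding profile with the same far field.
\end{enumerate}
Let $(\Phi,Q)$ denote the profile that belongs to the sign of $t$. There are $\delta>0$ and a ball $B$ around $0$ such that, for all small $T$, \eqref{CHB} has a weak solution on $(0,T)$ in case \textup{(i)} and on $(-T/2,T)$ in case \textup{(ii)}. It satisfies the energy equality and
\begin{gather}
\|\phi(\sqrt\tau\,\cdot,t)-\Phi\|_{C^1(\overline B)}+\|\sqrt\tau\,q(\sqrt\tau\,\cdot,t)-Q\|_{C^1(\overline B)}\lesssim\tau^\delta,\label{local}\\
\|\phi(t)-\Phi(\cdot/\sqrt\tau)\|_\infty\lesssim T^\delta,\qquad\|p(t)\|_\infty+\|\nabla\phi(t)\|_\infty\lesssim\tau^{-1/2}.\label{global}
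\end{gather}
In case \textup{(i)} its initial value is \eqref{datum}. In case \textup{(ii)} it is smooth on $\overline\Omega\times[-T/2,0)$, and the solutions for two different expanding profiles can be chosen to coincide for $t\le0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:blowup} and \ref{thm:nonuniq}]
For Theorem \ref{thm:blowup}, apply Proposition \ref{prop:glue}(ii) to the shrinking profile and the trivial expanding profile, and shift time by $T_*=T/2$.

For Theorem \ref{thm:nonuniq}(a), apply Proposition \ref{prop:glue}(i) to the expanding profile of Proposition \ref{prop:profile} and to the trivial profile with the same far field. As $t\downarrow0$, $\phi(0,t)$ tends to $\Phi(0)\neq\bar\phi$ for the first solution and to $\bar\phi$ for the second.

For (b) we use the following invariance. If $(\Phi,Q)$ is a profile for $N$, then
\begin{equation}\label{inv}
(c+\lambda\Phi,\pm\lambda Q)\text{ is a profile for }N((\cdot-c)/\lambda)\text{, with the same }V .
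\end{equation}
Suppose that $M$ is increasing; the other case is symmetric. Take a shrinking profile $(\Phi_-,Q_-)$ with far field $(\bar\phi,\bar q)$ and an expanding profile $(\Phi_+,Q_+)$ with far field $(\bar\phi_+,\bar q_+)$, both from Proposition \ref{prop:profile}. Then $\Phi_-<\bar\phi$ and $\Phi_+<\bar\phi_+$. Put $\lambda=\bar q/\bar q_+$, and for $\phi\ge\bar\phi$ replace $M(\phi)$ by $M(\bar\phi_+-(\phi-\bar\phi)/\lambda)$.

The new modulus is smooth, since both pieces equal $\max M$ near $\bar\phi$. The pair $(\Phi_-,Q_-)$ remains a profile. By \eqref{inv}, $(\bar\phi+\lambda(\bar\phi_+-\Phi_+),\lambda Q_+)$ is a nondegenerate expanding profile with far field $(\bar\phi,\bar q)$. We apply Proposition \ref{prop:glue}(ii) once with this profile and once with the trivial one.
\end{proof}

It remains to prove the propositions. The steps are as follows.
\begin{enumerate}
\item \textbf{Profiles.} We shoot from the origin at large pressure, where the transition layer is thin.
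\item \textbf{The fast operator.} In the time variable $-1/t$, the response of $\phi$ to $F$ is almost a convolution.
\item \textbf{The slow operator.} We invert the linearized fluid equation in the time variable $\log\tau$.
\item \textbf{The linearized problem.} The two inverses are combined.
\item \textbf{The outer problem.} We solve \eqref{reduced} for given $F$ and $G$.
\item \textbf{The fixed point.} We choose $F$ and $G$ so that \eqref{closing} holds.
\item \textbf{Energy equality and smoothness.}
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
\textbf{Step 1 (Profiles).} By \eqref{inv} we may assume that $s=K$ on $(-\infty,0]$, $s'<0$ on $(0,1)$, $s=1$ on $[1,\infty)$, and $N''\ge0$ on $[0,c_0]$ for some $c_0\in(0,1)$. For $\Lambda>0$ and $c\in(0,c_0)$ we solve
\begin{equation}\label{ode}
(r^2\Phi')'=-\tfrac12\Lambda^2s'(\Phi)w^2,\qquad w'=j\mp\tfrac r2s(\Phi)w,\qquad j'=\pm\tfrac12s(\Phi)w,
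\end{equation}
with $\Phi(0)=c$, $\Phi'(0)=w(0)=0$ and $j(0)=1$. The solution is global and depends continuously on $c$. Since $w''\pm\frac r2(s(\Phi)w)'=0$, the functions $\Phi$ and $Q=\Lambda s(\Phi)w/r$ solve \eqref{profile}. They are smooth at the origin by elliptic regularity, and $\Phi'>0$ for $r>0$.

Define $r_c\in(0,\infty]$ by $\Phi(r_c)=c_0$. It depends continuously on $c$ and tends to $0$ as $c\uparrow c_0$. It tends to $\infty$ as $c\downarrow0$, because $\Phi\equiv0$ for $c=0$.

\smallskip\noindent\textbf{Step 1a (Thin layers).} Consider a sequence of solutions with $\Lambda_n\to\infty$ and $r_n:=r_{c_n}\to r_*\in(0,\infty)$. Along a subsequence, $(w_n,j_n)$ converges locally uniformly to a nontrivial solution $(w,j)$ of the last two equations in \eqref{ode}, with a bounded measurable coefficient in place of $s(\Phi)$. In particular, $w$ vanishes on no interval.

Fix $\epsilon\in(0,c_0)$. On the interval $\{\epsilon\le\Phi_n\le c_0\}$, which ends at $r_n$, we have $(r^2\Phi_n')'\ge C_\epsilon\Lambda_n^2w_n^2$ with $C_\epsilon>0$. Since $\Phi_n$ is bounded there, the length of this interval tends to zero. Hence $\Phi_n\to0$ on $[0,r_*)$, and
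\[
w(r)=w_K(r):=\int_0^re^{\mp K\varrho^2/4}\,d\varrho\quad(r\le r_*),\qquad P_0:=w(r_*)/r_*>0.
\]
The first equation in \eqref{ode} gives
\[
r_n^4\Phi_n'(r_n)^2=\Lambda_n^2\int_0^{r_n}r^2w_n^2\,\big(-s(\Phi_n)\big)'\,dr ,
\]
and the positive measures $(-s(\Phi_n))'\,dr$ on $[0,r_n]$ converge to a point mass $K-s(c_0)$ at $r_*$. Consequently $\Phi_n(r_n+\zeta/\Lambda_n)$ converges in $C^2_{\rm loc}(\R)$ to the solution of
\[
\hat\Phi''=-\tfrac12P_0^2s'(\hat\Phi),\qquad\hat\Phi'=P_0\sqrt{K-s(\hat\Phi)}>0,\qquad\hat\Phi(0)=c_0.
\]
It satisfies $\hat\Phi(-\infty)=0$ and $\hat\Phi(\zeta_1)>1$ for some $\zeta_1>0$. Thus $\Phi_n>1$ beyond $r_n+\zeta_1/\Lambda_n$ for large $n$, and the limiting coefficient is $K$ for $r<r_*$ and $1$ for $r>r_*$.

\smallskip\noindent\textbf{Step 1b (Nondegeneracy).} Let $v_n$ be a nonzero regular radial solution of $\Delta v_n=V_nv_n$. Since $V_n\ge0$ on $[0,r_n]$, we can take $v_n$ positive and nondecreasing there, with $v_n(r_n)=1$. The potentials $\Lambda_n^{-2}V_n$ are bounded near $r_*$. So along a subsequence $v_n(r_n+\zeta/\Lambda_n)\to\hat v$ in $C^1_{\rm loc}(\R)$, where $\hat v(0)=1$,
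\[
\hat v''=P_0^2\Big(-\frac{s''}2+\frac{s'^2}s\Big)(\hat\Phi)\,\hat v,\qquad\text{and}\qquad 0\le\hat v\le1,\ \ \hat v'\ge0\ \text{ on }(-\infty,0].
\]
The Wronskian $\mathcal W=\hat v'\hat\Phi'-\hat v\hat\Phi''$ satisfies
\[
\mathcal W'=P_0^2\,\frac{s'^2}{s}(\hat\Phi)\,\hat v\,\hat\Phi',\qquad\liminf_{\zeta\to-\infty}\mathcal W\ge0 .
\]
Hence $\mathcal W(0)>0$. For $\zeta\ge0$, as long as $\hat v>0$, we have $\mathcal W>0$, so that $\hat v/\hat\Phi'$ increases. Therefore $\hat v>0$ on $[0,\infty)$, and $\hat v'(\zeta_1)>0$ because $\hat\Phi''(\zeta_1)=0$.

Beyond the layer $v_n$ is harmonic and therefore keeps increasing. Thus $\inf v_n>0$ for large $n$. If $\Delta v=V_nv$ and $v\to0$ at infinity, then $\div(v_n^2\nabla(v/v_n))=0$ and $v/v_n\to0$. The maximum principle gives $v=0$.

\smallskip\noindent\textbf{Step 1c (Shooting).} Fix $0<R_1<R_2$. Arguing by contradiction, Steps 1a and 1b show that for large $\Lambda$ every solution with $r_c\in[R_1,R_2]$ is nondegenerate and satisfies $\Phi>1$ on $[R_2+1,\infty)$. On that half-line, $\Phi=\bar\phi-C/r$ with $\bar\phi>1$, and $w'=C'e^{\mp r^2/4}$.

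In the expanding case $w$ has a finite limit, $w>0$ and $j\ge1$. If the limit were zero, then $j=w'+\frac r2w$ would tend to zero. So each of these solutions is a profile with $\bar q>0$.

In the shrinking case we need $w'(R_2+1)=0$. For the limit in Step 1a, $w'(R_2+1)$ has the sign of
\begin{equation}\label{sign}
w'(r_*+)=w_K'(r_*)-\frac{r_*}2(K-1)w_K(r_*)=e^{x^2}\Big[1-\Big(1-\frac1K\Big)2xD(x)\Big],\qquad x=\frac{\sqrt K\,r_*}2 ,
\end{equation}
where we used the continuity of $j$. If $K>K_*$, we can choose $R_1<R_2$ so that \eqref{sign} is positive at $R_1$ and negative at $R_2$. For large $\Lambda$, take a compact interval of values $c$ that $r_c$ maps onto $[R_1,R_2]$, endpoints to endpoints. Then $w'(R_2+1)$ has opposite signs at the endpoints, so it vanishes for some $c$. For this $c$, $w$ is eventually constant, and the constant is nonzero since $(w,j)\ne0$. Replacing $Q$ by $-Q$ if necessary, we get $\bar q>0$.
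\end{proof}

\begin{remark}[Optimality of $K_*$ for this mechanism]
If $1\le s\le K<K_*$, there is no shrinking profile with $Q\not\equiv0$. Indeed, $h=j/w$ solves $h'=-h^2-\frac s2(1+rh)$, and a profile requires $h=-r/2$ for large $r$. The quantity $1+rh$ can cross zero only downwards. Until it does, comparison with the case $s\equiv K$ and the positivity of \eqref{sign} give $h>-r/2$. Afterwards $h$ is a supersolution of the equation with $s\equiv1$, which is solved by $-r/2$, so the inequality persists.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:glue}]
Let $J=(0,\infty)$ in case (i) and $J=\R\setminus\{0\}$ in case (ii). Put $I=J\cap(-T,T)$, $I_2=J\cap(-2T,2T)$ and $t_0=\inf I$. We write $\tau=|t|$, $\tau'=|t'|$ and $y=x/\sqrt\tau$.

Choose $R$ so that for $|y|\ge R-1$ the values $\Phi(y)$ lie in a compact subset of the interior of $\{N=1\}$. Let $B=B_R$ and $E=C^{3/2}(\overline B)$. Let $E_0\subset E$ and $C_0\subset C(\overline B)$ consist of the functions that vanish for $|y|\ge R-1$; we extend them by zero. Note that $a,b,V\in E_0$. For $S\subset J$, let $X(S)$ be the Banach space of Borel functions $h(y,t)$ with $h(t)\in E_0$ and
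\[
\|h\|_\delta=\sup_{t\in S}\tau^{-\delta}\|h(t)\|_E<\infty .
\]
Such functions are extended by zero to $t\notin S$. The number $\delta\in(0,\frac1{32})$ is fixed in Step 3.

\medskip\noindent\textbf{Step 2 (The fast operator).}
For $h>0$ let $k(h)=\Delta e^{-h\Delta^2}$ on $\R^3$, and let $k(h)=0$ for $h\le0$. Its kernel is $k(x,h)=h^{-5/4}k(h^{-1/4}x,1)$, where $k(\cdot,1)$ is a Schwartz function. Hence
\begin{equation}\label{kbound}
\|k(h)\|_{C_0\to C^{3/2}(\R^3)}\lesssim\min(h^{-7/8},h^{-5/4}),\qquad\int_\R k(h)\,dh=\Delta^{-1}.
\end{equation}
For bounded $f:I_2\to C_0$ we set $F(x,t)=\tau^{-1}f(y,t)$ and
\begin{equation}\label{U}
U(t)=\int_{-\infty}^tk(t-t')F(t')\,dt',\qquad\cB f(y,t)=U(\sqrt\tau y,t)-U(0,0).
\end{equation}
Then $\pt U+\Delta^2U=\Delta F$. We denote by $\star$ the convolution in the variable $-1/t$, taken separately on each half-line:
\[
(k\star f)(t)=\int_{tt'>0}k(\sigma)f(t')\,\frac{dt'}{t'^2},\qquad\sigma=\frac1{t'}-\frac1t=\frac{t-t'}{\tau\tau'}.
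\]

\smallskip\noindent\textbf{Step 2a.} We claim that for $t\in I$
\begin{equation}\label{fast}
\|(\cB f-k\star f)(t)\|_E\lesssim\tau^{1/8}\|f\|_\infty,\qquad
\|(\cB f-k\star f)(t)\|_{C^{3/2}(\R^3)}+|U(0,0)|\lesssim T^{1/8}\|f\|_\infty.
\end{equation}
Let $\|f\|_\infty=1$, and call $t'$ \emph{near} if $0<t-t'<\tau^{3/2}$. Near times lie in $I_2$ and satisfy $\lambda:=(\tau/\tau')^{1/4}=1+O(\tau^{1/2})$. They correspond to an interval $0<\sigma<\sigma_\tau$ with $\sigma_\tau$ comparable to $\tau^{-1/2}$. By \eqref{kbound}, all other times contribute $O(\tau^{1/8})$ to $k\star f$.

A change of variables shows that the near times contribute
\[
\int_0^{\sigma_\tau}\!\!\int_B\lambda^{-5}k(\lambda y-\lambda^{-1}y',\sigma)f(y',t')\,dy'\,d\sigma
\]
to $U(\sqrt\tau y,t)$. For $\lambda=1$ this is their contribution to $k\star f$. The $\lambda$-derivative of the argument of $k$ is $\lambda^{-1}(\lambda y-\lambda^{-1}y')+2\lambda^{-2}y'$. So the $\lambda$-derivative of the inner integral is $O(\sigma^{-9/8})$ in $C^{3/2}(\R^3)$. The two contributions therefore differ by at most
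\[
C\int_0^\infty\min(\sigma^{-7/8},\tau^{1/2}\sigma^{-9/8})\,d\sigma\lesssim\tau^{1/4}.
\]

Let $U_1$ be the contribution of the remaining times to $U$. Since $\|F(t')\|_1\lesssim\tau'^{1/2}$,
\[
\tau^{i/2}\|\nabla^iU_1(t)\|_\infty\lesssim\tau^{i/2}\int_{\tau^{3/2}}^{3T}h^{-\frac{5+i}4}(\tau^{1/2}+h^{1/2})\,dh\lesssim
\begin{cases}T^{1/8},&i=0,\\ \tau^{1/4},&i=1,2.\end{cases}
\]
Likewise $|U(0,0)|\lesssim\int_0^{2T}\tau'^{-3/4}d\tau'\lesssim T^{1/4}$.

It remains to show that $|U_1(0,t)-U(0,0)|\lesssim\tau^{1/8}$. The times $t'>-2\tau$ contribute $O(\tau^{1/8})$ to each term, by the same computations. For $t'<-2\tau$ the two kernels differ by $O(\tau\tau'^{-9/4})$, which contributes $C\tau\int_{2\tau}^\infty\tau'^{-7/4}d\tau'\lesssim\tau^{1/4}$. This proves \eqref{fast}.

Splitting $k\star f$ into near and other times, we also obtain $\|\cB f(t)\|_E\lesssim\tau^\delta\|f\|_\delta$ for $t\in I$.

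\smallskip\noindent\textbf{Step 2b.} We apply (P3) to $Vk$ on the complexification of $C_0$. The operator $V\hat k(\omega)=V\Delta(i\omega+\Delta^2)^{-1}$ is compact. Suppose that $f=V\hat k(\omega)f$, and put $v=\hat k(\omega)f$.

If $\omega=0$, then $Lv=0$ and $v$ decays, so $v=0$ by nondegeneracy. If $\omega\ne0$, then $v\in H^2\cap\dot H^{-2}$ and $i\omega(-\Delta)^{-1}v+Lv=0$. Testing with $\bar v$ and taking the imaginary part gives $v=0$. In both cases $f=0$.

So (P3) yields a kernel $k_1$, and $k_V=k+k*k_1$ satisfies
\begin{equation}\label{kV}
k_V\in L^1(\R;\cL(C_0,E)),\qquad k_V=k+k*Vk_V,\qquad\int_\R k_V=-L^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 3 (The slow operator).}
For $g\in X(J)$ we set $\tilde G(x,t)=\tau^{-1/2}g(y,t)$ and
\begin{equation}\label{Z}
Z(t)=\int_{-\infty}^t\Delta e^{(t-t')\Delta}\tilde G(t')\,dt',\qquad\cH g(y,t)=\sqrt\tau\,Z(\sqrt\tau y,t).
\end{equation}

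\smallskip\noindent\textbf{Step 3a.} Let $\rho=|x|+\sqrt\tau$. We first show that on $\{\frac12\le\rho\le2\}$ the function $Z$ is bounded by $C\|g\|_\delta$ in $C^{3/2}$ with respect to $x$ and in $C^{1/2}$ with respect to $t$. Split the integral at $\tau'=\epsilon$ and $\tau'=1/\epsilon$, with $\epsilon$ small and fixed.
\begin{itemize}
\item For $\tau'<\epsilon$, the source is integrable and supported away from this set.
\item For $\epsilon\le\tau'\le1/\epsilon$, it is bounded in $C^{3/2}(\R^3)$, and (P1) applies.
\item For $\tau'>1/\epsilon$, the integrand and its derivatives are $O(\tau'^{\delta-3/2})$.
\end{itemize}
The scaling $Z\mapsto\lambda^{1-2\delta}Z(\lambda x,\lambda^2t)$ corresponds to an isometry of $X(J)$. Hence, for $t'/t\in[\frac12,2]$,
\begin{equation}\label{slow}
\begin{gathered}
|Z|+\rho|\nabla Z|\lesssim\rho^{2\delta-1}\|g\|_\delta,\qquad\|\cH g(t)\|_E\lesssim\tau^\delta\|g\|_\delta,\\
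\|\cH g(t)-\cH g(t')\|_{L^\infty(B)}\lesssim\tau^\delta|t'/t-1|^{1/2}\|g\|_\delta.
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 3b.} Let $\cK v=av-bL^{-1}(bv)$. We claim that for all but finitely many $\delta\in(0,\frac1{32})$ the operator $1-\cK\cH$ has a bounded right inverse $\mathcal M$ on $X(J)$.

Consider first one half-line $\{\pm t>0\}$, and put $l=\pm\log\tau\in\R$. Given $h$, we solve
\begin{equation}\label{OU}
\partial_lv=\mathcal A_0v+\Delta(\cK v+h),\qquad\mathcal A_0=\Delta\pm\tfrac12(y\cdot\nabla+1).
\end{equation}
Let $H=L^2(e^{\pm|y|^2/4}dy)$, and let $\mathcal V$ be the corresponding weighted $H^1$ space. It embeds compactly into $H$, and $\mathcal A_0\le-\frac12$ is self-adjoint with form domain $\mathcal V$. This is classical for the lower sign; for the upper sign see \cite{EK}.

Now $\nabla(\cK v)$ equals $a\nabla v$ plus a term that is supported in $B$ and bounded in $L^2$ by $C\|v\|_H$. Since $1+a=N(\Phi)$ is bounded below by a positive constant, the form of $-(\mathcal A_0+\Delta\cK)$ satisfies G\aa rding's inequality on $\mathcal V$. So $\mathcal A_0+\Delta\cK$ generates an analytic semigroup on $\mathcal V'$ and has compact resolvent. Each vertical strip contains only finitely many eigenvalues, and we choose $\delta$ so that none has real part $\pm\delta$.

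We have $\tau^\delta=e^{\pm\delta l}$ and $\|\Delta h(t)\|_{\mathcal V'}\lesssim\tau^\delta\|h\|_\delta$. By (P4), \eqref{OU} has a solution with $\|v(t)\|_H\lesssim\tau^\delta\|h\|_\delta$ that depends linearly on $h$. The operator $L^{-1}$ maps $L^2(B)$ to $W^{1,6}(B)$ and $L^\infty(B)$ to $E$. Applying the two parts of (P1) in turn, we get $\|v(t)\|_E\lesssim\tau^\delta\|h\|_\delta$.

Put $g=h+\cK v$. As $\mathcal A_0\le-\frac12$ and $\delta<\frac12$, we have $v(l)=\int_{-\infty}^le^{(l-l')\mathcal A_0}\Delta g(l')\,dl'$. This is \eqref{Z} in the variables $(y,l)$. Hence $v=\cH g$ and $g-\cK\cH g=h$ on the half-line.

In case (ii), we first find $g_-$ on $\{t<0\}$. We then solve on $\{t>0\}$ with $h+\cK\cH g_-$ in place of $h$, which is admissible by \eqref{slow}. This proves the claim.

\medskip\noindent\textbf{Step 4 (The linearized problem).}
Let $\mathbb X=X(I_2)\times X(J)$ and $\mathbb Y=X(I)^2$, and define $\cL:\mathbb X\to\mathbb Y$ by
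\[
\cL(f,g)=\big(f-V\cB f-b\cH g,\ \ g-b\cB f-a\cH g\big)\big|_I .
\]
In case (ii), the values of $f$ and $g$ before $t=-T$ are not constrained, and they serve to adjust the initial datum. We show that $\cL$ has a right inverse that is bounded uniformly for small $T$.

Put $\cR h=\tau^\delta\,k_V\star(\tau^{-\delta}h)$. Given $(h_1,h_2)\in\mathbb Y$ of norm one, define
\[
g=\mathcal M(h_2+b\cR h_1),\qquad h=h_1+b\cH g,\qquad f=(h+V\cR h)|_{I_2}.
\]
Then $\|(f,g)\|_{\mathbb X}\lesssim1$. Inserting the definitions gives, on $I$,
\begin{equation}\label{param}
\cL(f,g)-(h_1,h_2)=\Big(V(\cR h-\cB f),\ \ b(\cR h-\cB f)-b(\cR+L^{-1})(b\cH g)\Big).
\end{equation}

To estimate $\cR h-\cB f$, we insert $k_V=k+k*Vk_V$ in the definition of $\cR h$. Up to an error $O(\tau^{1/8})$, only near times contribute to the convolution with $k$. These lie in $I_2$ and satisfy $(\tau/\tau')^\delta=1+O(\tau^{1/2})$. So $\cR h=k\star f+O(\tau^{1/8})$ in $E$, and \eqref{fast} gives
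\[
\tau^{-\delta}\|(\cR h-\cB f)(t)\|_E\lesssim T^{1/16}.
\]
Next, if $|\sigma|\le T^{-1/2}$, then $t'/t=1+O(T^{1/2})$. By \eqref{slow}, the bounded function $\tau'^{-\delta}b\cH g(t')$ varies by $O(T^{1/4})$ in $C_0$ over these times. By \eqref{kV},
\[
\tau^{-\delta}\|(\cR+L^{-1})(b\cH g)(t)\|_E\lesssim T^{1/4}+\int_{|\sigma|>T^{-1/2}}\|k_V(\sigma)\|\,d\sigma .
\]
Thus the norm of \eqref{param} tends to zero with $T$, uniformly in $(h_1,h_2)$. A Neumann series yields the right inverse $\cL^\dagger$.

\medskip\noindent\textbf{Step 5 (The outer problem).}
Let $f_*=\frac12N'(\Phi)Q^2$, $g_*=aQ$ and $q_*=\tau^{-1/2}Q(y)$. By \eqref{profile},
\[
\pt q_*=\Delta\big(q_*+\tau^{-1/2}g_*(y)\big)\quad(t\in J),\qquad|q_*|+\rho|\nabla q_*|\lesssim\rho^{-1},
\]
and $q_*\to\bar q/|x|$ as $t\to0$ in $J$. For $(f,g)$ in the unit ball of $\mathbb X$, put
\[
F=\tau^{-1}(f_*+f)(y,t)\quad(t\in I_2),\qquad G=\tau^{-1/2}(g_*+g)(y,t).
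\]
Let $U$ be given by \eqref{U} with $f_*+f$ in place of $f$, and let $Z$ be given by \eqref{Z}. We take $T$ so small that $\chi=1$ on a fixed ball that contains $B_{2R\sqrt{2T}}$. Then
\begin{equation}\label{ansatz}
\phi=\bar\phi+\chi U-U(0,0)+\psi-\psi(0,0),\qquad z=\chi(q_*+Z)+\vartheta
\end{equation}
solves \eqref{reduced} on $I$ in the mild sense, provided that
\begin{equation}\label{outer}
\begin{aligned}
\psi(t)&=\int_{t_0}^te^{-(t-t')A^2}\big(-An_1+S_\phi-[\Delta^2,\chi]U\big)\,dt',\\
\vartheta(t)&=\int_{t_0}^te^{-(t-t')A}\big(n_2+[\Delta,\chi](q_*+Z)\big)\,dt'.
\end{aligned}
\end{equation}
Here $q$, $p=q+G$, $u$, $n_1$ and $n_2$ are computed from $(\phi,z,F,G)$ as in \eqref{visc} or \eqref{elast}. In the viscoelastic case we take $u(t_0)=0$. If we are also in case (ii), we multiply the second term of the momentum equation by a smooth function of $t$ that is $0$ for $t\le-\frac34T$ and $1$ for $t\ge-\frac23T$. This will make $u(-T/2)$ smooth.

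We solve \eqref{outer} on the set of continuous functions $\psi$ on $\overline\Omega\times\overline I$ and $\vartheta$ on $\overline\Omega\times I$ with
\[
\sup_{t\in I}\big(\|\psi(t)\|_\infty+\tau^{1/8}\|\vartheta(t)\|_\infty\big)\le1.
\]
Both commutators are bounded, by the rapid decay of $k(\cdot,1)$ and by \eqref{slow}. From \eqref{fast}, \eqref{slow} and $\|\rho^{-1}\|_{12}\lesssim\tau^{-3/8}$ we get
\[
\|\phi\|_\infty\lesssim1,\qquad\|p\|_\infty\lesssim\tau^{-1/2},\qquad\|p\|_{12}\lesssim\tau^{-3/8},\qquad\|F\|_{12}\lesssim\tau^{-7/8}.
\]
In the viscoelastic case, (P5) and Gronwall's inequality give $\|u\|_{W^{1,24}}\lesssim1$ and $\|\pt u\|_{W^{1,24}}\lesssim\tau^{-1/2}$. So in both cases
\begin{equation}\label{n}
\|n_1(t)\|_{12}\lesssim\tau^{-3/8},\qquad\|n_2(t)\|_{12}\lesssim\tau^{-7/8}.
\end{equation}
The constitutive functions are Lipschitz on bounded sets. Hence the same bounds hold for differences, multiplied by the distance between the corresponding quadruples $(\psi,\vartheta,f,g)$.

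By (P2) and \eqref{conv}, the right-hand sides of \eqref{outer} satisfy
\begin{equation}\label{outerest}
\|\psi\|_\infty\lesssim T^{1/16},\quad\tau^{1/8}\|\vartheta\|_\infty\lesssim T^{1/8},\quad
\|\psi\|_{C^{3/2}}\lesssim\tau^{-5/16},\quad\|\vartheta\|_{C^{3/2}}\lesssim\tau^{-3/4},
\end{equation}
and likewise for differences. So for small $T$, \eqref{outer} has a unique solution by contraction, and it is Lipschitz in $(f,g)$.

We also have $|\psi(0,t)-\psi(0,0)|\lesssim\tau^{1/16}$. Indeed, the times $t'>-2\tau$ contribute $O(\tau^{1/16})$ to each term. By (P2) with $i=3$, earlier times contribute at most $C\tau\int_{2\tau}^\infty\tau'^{-\frac{25}{16}-\frac38}d\tau'\lesssim\tau^{1/16}$ to the difference.

By \eqref{kbound} and \eqref{profile}, $k\star f_*=\Delta^{-1}f_*+O(\tau^{1/8})=\Phi-\bar\phi+O(\tau^{1/8})$ in $C^{3/2}(\R^3)$. Combining this with \eqref{fast}, \eqref{ansatz} and \eqref{outerest}, we obtain on $B\times I$
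\begin{equation}\label{inner}
\begin{gathered}
\phi(\sqrt\tau y,t)=\Phi+\cB f+e_1,\qquad\sqrt\tau\,q(\sqrt\tau y,t)=Q+\cH g+e_2,\\
\|e_1(t)\|_E+\|e_2(t)\|_E\lesssim\tau^{1/16}.
\end{gathered}
\end{equation}
In the elastic case we have used that $\|(q-z)(\sqrt\tau\,\cdot,t)\|_E\lesssim\tau^{-1/8}$ by \eqref{elast}. The remainders $e_i(t)$ are Lipschitz in $(f,g)$ with constant $C\tau^{1/16}$. The second bound in \eqref{fast}, together with \eqref{outerest} and $(1-\chi)(\Phi(y)-\bar\phi)=O(\sqrt\tau)$, gives \eqref{global}.

\medskip\noindent\textbf{Step 6 (The fixed point).}
By \eqref{global} and the choice of $R$, we have $N(\phi)=1$ and $N'(\phi)=0$ wherever $|y|\ge R-1$, if $T$ is small. There \eqref{closing} holds trivially. On $B$ it reads
\[
(f_*+f,\ g_*+g)=\mathcal N(\Phi+\cB f+e_1,\ Q+\cH g+e_2),\qquad
\mathcal N(\phi,q)=\big(\tfrac12N'(\phi)q^2,\ (N(\phi)-1)q\big).
\]
The map $\mathcal N$ is smooth from a neighborhood of $(\Phi,Q)$ in $E^2$ into $E_0^2$. Its value at $(\Phi,Q)$ is $(f_*,g_*)$, and its derivative there is the matrix $\left(\begin{smallmatrix}V&b\\b&a\end{smallmatrix}\right)$. So the equation takes the form $\cL(f,g)=\mathcal G(f,g)$, where $\mathcal G$ is the sum of a term linear in $(e_1,e_2)$ and a Taylor remainder that is quadratic in quantities of size $\tau^\delta$.

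On the unit ball of $\mathbb X$, the norm and the Lipschitz constant of $\mathcal G$ in $\mathbb Y$ are therefore $O(T^{1/16-\delta}+T^\delta)$. For small $T$ the map $\cL^\dagger\mathcal G$ is a contraction of this ball. Its fixed point gives a solution of \eqref{closing} and \eqref{reduced} on $I$, and \eqref{inner} implies \eqref{local}.

In case (ii), each map in Steps 2--6 has the property that its output for $t<0$ depends only on its input for $t<0$ and on the shrinking profile. Given two expanding profiles, we use the same $R$, $\delta$ and $T$ for both. The Picard iterates, and hence the solutions, then coincide for $t<0$.

\medskip\noindent\textbf{Step 7 (Energy equality and smoothness).}

\smallskip\noindent\textbf{Step 7a.} On compact subintervals of $I$, the functions $\phi$, $z$, $q$ and $p$ are bounded in $C^{3/2}(\overline\Omega)$. The bounds $\|\nabla\phi\|_\infty\lesssim\tau^{-1/2}$ and $\|\nabla p\|_{12}\lesssim\tau^{-7/8}$ are integrable in time. So in the viscoelastic case (P5) gives $u\in W^{1,1}(t_0,T;W^{2,12})$.

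Consequently, in both cases $\theta$ and $F+n_1$ are bounded in $W^{1,12}$ on compact subintervals of $I$. There, linear theory for \eqref{reduced} gives $\phi\in L^2H^3$, $\mu\in L^2H^1$ and $\pt\phi,\pt\theta\in L^2(H^1)'$. The chain rule for $\mathcal E$ then follows by mollification in time, in the elastic case after minimizing over $u$. Hence the energy equality holds on compact subintervals of $I\cap[-T/2,T)$.

\smallskip\noindent\textbf{Step 7b.} We show that the solution is continuous in the energy space at $t=0$.
\begin{itemize}
\item $\chi(q_*+Z)$ is continuous in $L^2$, by dominated convergence.
\item $\vartheta$ is continuous in $L^{12}$, since $n_2\in L^1L^{12}$ by \eqref{n}. Also $\|G\|_2\lesssim\tau^{1/4}$.
\item $U$ is continuous in $H^1$, since $\|F\|_{3/2}\lesssim1$ and $\|k(h)\|_{L^{3/2}\to H^1}\lesssim h^{-7/8}$ for $h\le1$.
\item $\psi$ is continuous in $H^1$, since $n_1\in L^\infty L^2$ by the first two items and $\|Ae^{-hA^2}\|_{L^2\to H^1}\lesssim h^{-3/4}$.
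\end{itemize}
Thus $(\phi,u,\theta)$ is continuous at $t=0$ in $H^1\times H^1_0\times L^2$. As $\phi$ is bounded, $\mathcal E$ is continuous there as well.

The means $\langle p\rangle$ and $\langle\mu\rangle=\langle F+n_1\rangle$ are bounded. So the source terms in the energy equality are at most $C(1+\|\nabla\mu\|_2+\|\nabla p\|_2)$. Letting $t_1$ or $t_2$ tend to $0$, we find that the dissipation is integrable up to $t=0$ and that the energy equality holds up to and across this time. By continuity, $\pt\phi$ and $\pt\theta$ have no atom at $t=0$. We have therefore obtained a weak solution.

In case (i), $U$, $\psi$, $\vartheta$ and $Z$ vanish at $t=0$, so the initial value is \eqref{datum}.

\smallskip\noindent\textbf{Step 7c.} In case (ii), smoothness for $t<0$ follows by a bootstrap. Write $\mathcal C^\nu=C^\nu_{\rm loc}((-T,0);W^{1,12}(\Omega))$, which is an algebra. Interpolating the bounds of Step 7a with the bounds on $\pt\phi$ and $\pt z$ in negative norms gives $\phi,\theta\in\mathcal C^\nu$ for some irrational $\nu>0$.

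Suppose that $\phi,\theta\in\mathcal C^\nu$. Then $F+n_1\in\mathcal C^\nu$, and in the viscoelastic case $\div u\in\mathcal C^{\nu+1}$. H\"older maximal regularity \cite[Chapters 4 and 6]{L} for the first equation in \eqref{reduced} gives, locally in time,
\[
(1+A)^{-1}\phi\in C^{\nu+1}(L^{12})\cap C^\nu(D(A^2)),
\]
and hence $\phi\in\mathcal C^{\nu+1/5}$. The equation $\pt\theta=\Delta p+S_\theta$ is linear in $\theta$, with principal part $\div(N(\phi)\nabla\theta)$. Its coefficients and data now belong to $\mathcal C^{\nu+1/5}$. The same theory in $(W^{1,12/11})'$, where the operator has domain $W^{1,12}$, yields $\theta\in\mathcal C^{\nu+1/5}$.

By induction, all time derivatives of $\phi$ and $\theta$ lie in $W^{1,12}$. Spatial smoothness follows from elliptic regularity for
\[
A\mu=S_\phi-\pt\phi,\qquad Ap=S_\theta-\pt\theta,\qquad A\phi=\mu-F-n_1,
\]
together with the momentum equation. In the viscoelastic case we use here (P5) and the fact that $u=0$ for $t\le-\frac34T$.
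\end{proof}

\section{Well-posedness at small contrast}\label{sec:well}

The datum \eqref{datum} lies in weak $L^3$, and hence in $L^\ell$ for all $\ell<3$. We now show that slightly more integrability restores uniqueness when $K$ is close to $1$. No smallness is imposed on the data, on $M'$, or on the variation of $\C$ and $\T$. For the existence of global weak solutions when $\Psi\ge0$ and $\Psi'$ grows at most linearly, see \cite[Theorem 4.2]{F}.

\begin{theorem}[Continuous dependence and uniqueness]\label{thm:uniq}
Let $3<\ell\le6$ and $r=4\ell/(\ell-3)$. There is $K_\ell>1$, depending only on $\ell$ and $\Omega$, such that the following holds in the viscoelastic case. Assume \textup{(A1)} and $\sup M/\inf M<K_\ell$. Let $|\Psi''(x)|\lesssim1+x^2$, and let $\C,\C',\C'',\T',\T'',M',M'',S_\phi,S_\phi',S_\theta,S_\theta'$ be bounded.

Then every weak solution on $(0,T)$ with $\phi_0\in H^1$, $\theta_0\in L^\ell$ and $u_0\in W_0^{1,\ell}$ satisfies $\theta,p,\nabla u\in L^r(0,T;L^\ell)$. The difference $(\phi,u,\theta)$ of two such solutions satisfies
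\[
Y(t)\le CY(0),\qquad Y=\|\phi\|_{(H^1)'}^2+\|\theta\|_{(H^1)'}^2+\|u\|_{H^1}^2,
\]
where $C$ depends on the parameters, on $T$ and on the norms of the two solutions. In particular, the weak solution is unique.
\end{theorem}

The solutions of Theorem \ref{thm:blowup} have $\|p(t)\|_\ell^r\gtrsim(T_*-t)^{-2}$ by \eqref{local}. So such a blow-up cannot occur for $K<K_\ell$.

\begin{proof}
\textbf{Integrability.} Let $M_1=\sup M$ and $A_1=\kappa M_1A$. Regard $\phi\in L^\infty L^6$ as given. Then
\[
\theta(t)=e^{-tA_1}\theta_0+\int_0^te^{-(t-t')A_1}\Big(S_\theta+A_1\Big[\Big(1-\frac{M(\phi)}{M_1}\Big)\theta+\frac{\alpha M(\phi)}{M_1}\div u\Big]\Big)dt' ,
\]
where $u$ depends affinely on $\theta$ through the momentum equation.

Equip $L^2L^2$ and $L^rL^\ell$ with the weight $e^{-\Lambda t}$. By maximal regularity \cite[Chapter 6]{PSi}, convolution with $A_1e^{-tA_1}$ has norm at most $c_\ell$ in both spaces, where $c_\ell$ depends only on $\ell$ and $\Omega$, and not on $\Lambda\ge0$ or $\kappa M_1$. By (P5), the linear part of $\theta\mapsto\nabla u$ has norm $O(1/\Lambda)$.

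Choose $K_\ell$ with $c_\ell(1-1/K_\ell)<1$. For large $\Lambda$, the right-hand side is then a contraction in both spaces. Its unique fixed point in $L^2L^2$ therefore lies in $L^rL^\ell$, and so do $\nabla u$ and $p$.

\smallskip\noindent\textbf{Testing.} For two solutions, put $w=1+\sum_{i=1}^2(|\phi_i|+|\theta_i|+|\nabla u_i|)\in L^rL^\ell$. The differences satisfy
\[
|\mu-\gamma A\phi|\lesssim w^2|\phi|+w(|\theta|+|\nabla u|),\qquad|p-M(\phi_1)\theta|\lesssim w|\phi|+|\nabla u| .
\]
The difference of the non-viscous stresses is bounded by $C(w|\phi|+|\theta|+|\nabla u|)$.

We test the three evolution equations with $(1+A)^{-1}\phi$, $(1+A)^{-1}\theta$ and $u$. In the first one, $\mu$ is paired with $v=\phi-(1+A)^{-1}\phi$. This function satisfies $(\nabla\phi,\nabla v)\ge\|\nabla\phi\|_2^2-\|\phi\|_2^2$, and its norms in $H^1$ and $(H^1)'$ do not exceed those of $\phi$. By Korn's inequality we may replace $\|u\|_{H^1}^2$ by $(\C_v\eps(u),\eps(u))$ in $Y$. Young's inequality then gives
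\[
\frac{d}{dt}Y+c\|\phi\|_{H^1}^2+c\|\theta\|_2^2\le C\big(Y+\|w\phi\|_2^2+\|wv\|_2^2\big).
\]
For $h\in\{\phi,v\}$, the H\"older and Sobolev inequalities and interpolation yield
\[
\|wh\|_2^2\lesssim\|w\|_\ell^2\,\|\phi\|_{H^1}^{1+3/\ell}\|\phi\|_{(H^1)'}^{1-3/\ell}
\le\epsilon\|\phi\|_{H^1}^2+C_\epsilon\|w\|_\ell^r\|\phi\|_{(H^1)'}^2 .
\]
Hence $Y'\lesssim(1+\|w\|_\ell^r)Y$, and Gronwall's inequality completes the proof.
\end{proof}

\end{document}
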